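\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Mod{\operatorname{mod}}
\def\dist{\operatorname{dist}}
\def\artanh{\operatorname{artanh}}
\def\diag{\operatorname{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[The sharp growth condition for the escaping set]{The sharp growth
condition for the escaping set of a quasiregular mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Fletcher, Langley and Meyer proved that the escaping set of a
$K$-quasiregular mapping $f$ of $\R^N$ has an unbounded component if
$\liminf M(r,f)/r$ is large enough. We find the best possible constant in the
plane for every $K$, and show that at this value the escaping set can be empty.
In every dimension the logarithm of the best constant has order $K^{1/N}$ as
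$K\to\infty$. The mapping need only be defined near infinity, which answers a
question of the same authors. The main tool in the plane is a symmetrization
theorem for quasiconformal mappings.
\end{abstract}
\maketitle

\section{Introduction}

The escaping set $I(f)$ of a mapping $f$ consists of the points $x$ at which
the iterates $f^n(x)$ are all defined and tend to infinity. For a
transcendental entire function Eremenko \cite{Er} showed that $I(f)$ is never
empty, and Rippon and Stallard \cite{RS} that it has an unbounded component.
It may have bounded components as well \cite{MRW}. Meromorphic functions are
treated in \cite{BRS,Dom}, and \cite{BR} is a survey of the subject.

Now let $f$ be quasiregular on a domain containing
$$B_R=\{x\in\R^N:|x|\geq R\},$$
where $N\geq2$ and $R>0$. Write $M(r,f)$ and $m(r,f)$ for the maximum and
minimum of $|f(x)|$ on $|x|=r$, and put
$$\ell(f)=\liminf_{r\to\infty}\frac{M(r,f)}{r}.$$
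Bergweiler, Fletcher, Langley and Meyer \cite[Theorem 1.1]{BFLM} found a
constant $J$, depending on $N$ and $K$, such that $I(f)\neq\emptyset$ whenever
$f$ is $K$-quasiregular and $\ell(f)\geq J$. Their argument uses normal
families and gives no value for $J$. They obtained an unbounded component of
$I(f)$ when $f$ is quasiregular on all of $\R^N$, and asked whether this extra
hypothesis can be dropped, expecting that it cannot.

Later work has dealt with cases in which $\ell(f)=\infty$. Fletcher and Nicks
\cite{FN} showed that infinity is attracting for mappings of polynomial type
whose degree exceeds the inner dilatation. For mappings of transcendental type
Bergweiler, Drasin and Fletcher \cite{BDF} proved that all components of the
fast escaping set are unbounded, and Nicks and Sixsmith \cite{NS} have an
analogue for punctured space. For the remaining mappings, where the size of $J$
matters, we know of no advance on \cite{BFLM}. In the plane we shall settle
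the problem completely.

\begin{thm}\label{thm1}
Let $K>1$ and put
\begin{equation}\label{Jdef}
J(K)=\prod_{n=1}^\infty\coth^8\bigl((2n-1)\beta\bigr),\quad\hbox{where}\quad
\beta=\artanh\frac1{\sqrt K}.
\end{equation}
(i) If $f$ is $K$-quasiregular on a plane domain containing $B_R$, and
$\ell(f)>J(K)$, then $I(f)$ has an unbounded component.\\
(ii) There is a $K$-quasiconformal mapping $f:\C\to\C$ with $\ell(f)=J(K)$
under which every orbit is bounded, so that $I(f)$ is empty.
\end{thm}

The first factor in (\ref{Jdef}) is $K^4$, and $J(K)=K^4+O((K-1)^3)$ as
$K\to1$. We have $J(2)=17.389\ldots$, and
$J(K)\sim\frac1{16}\exp(\pi^2\sqrt K/2)$ as $K\to\infty$.

In higher dimensions we do not obtain the exact constant, but we determine the
order of its logarithm for large $K$. The number $\gamma_N$ below depends only
on $N$ and is given explicitly in (\ref{gamma}).

\begin{thm}\label{thm2}
Let $N\geq2$ and $K>1$.\\
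(i) If $f$ is quasiregular on a domain in $\R^N$ containing $B_R$, with inner
dilatation at most $K$, and $\ell(f)>\exp(\gamma_NK^{1/N})$, then $I(f)$ has an
unbounded component.\\
(ii) There is a $K$-quasiconformal mapping $f:\R^N\to\R^N$ with $I(f)$ empty
and $\ell(f)=\exp\bigl(\frac\pi2(K^{1/N}-K^{-1/N})\bigr)$.
\end{thm}

Part (i) answers the question from \cite{BFLM} affirmatively. Its proof does
not use Rickman's Picard theorem.

The main difficulty in Theorem \ref{thm1} is that the points of maximum modulus
may have arbitrary arguments, and so may their images. The next result allows
us to place all of them on one ray. Call a quasiconformal mapping $h:\C\to\C$
\emph{symmetric} if $h(0)=0$, $h(\bar z)=\overline{h(z)}$ and $h$ is
increasing on $\R$.

\begin{thm}\label{thm3}
Let $f:\C\to\C$ be $K$-quasiconformal with $f(0)=0$. Then there is a symmetric
$K$-quasiconformal mapping $f^*$ such that
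\begin{equation}\label{dom}
f^*(r)\geq M(r,f)\quad\hbox{and}\quad|f^*(-r)|\leq m(r,f)
\end{equation}
for all $r>0$.
\end{thm}

For one radius in each inequality this amounts to the classical distortion
theorems of Lehto, Virtanen and V\"ais\"al\"a \cite{LVV} and Agard \cite{Ag}.
What is new is that a single $f^*$ serves for all radii. We deduce this from an
inequality for rational functions, whose proof by means of Weyl's theorem on
eigenvalues is postponed to \S\ref{pfrat}. After symmetrization the extremal
problem reduces to a one-sided form of Teichm\"uller's displacement theorem
\cite{Te,Kr}, which is the source of the constant $J(K)$.

\section{Theorems of Poletsky, Weyl and others}\label{known}

We follow the terminology of \cite{Ri}. In particular $f$ is $K$-quasiregular
if its inner and outer dilatations $K_I(f)$, $K_O(f)$ are at most $K$, and
non-constant quasiregular mappings are open, discrete and sense-preserving.
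Balls, spheres and shells about $0$ are written $B(0,r)$, $S(0,r)$ and
$A(r,s)=\{x:r<|x|<s\}$. The area of the unit sphere is $\omega_{N-1}$.

Poletsky's inequality \cite[Theorem II.8.1]{Ri} states that
$\Mod f\Gamma\leq K_I(f)\Mod\Gamma$ for every path family $\Gamma$ in the domain
of $f$. If disjoint sets $E$, $V$ both meet every sphere $S(0,t)$ with $r<t<s$,
then the paths joining them in $A(r,s)$ have modulus at least $c_N\log(s/r)$
\cite[Theorem 10.12]{Va}, where \cite[\S5]{Vu}
$$c_N=\omega_{N-2}\Bigl(\int_0^\pi(\sin t)^{(2-N)/(N-1)}\,dt\Bigr)^{1-N}.$$
We set
\begin{equation}\label{gamma}
\gamma_N=N\left(\frac{\omega_{N-1}}{(N-1)^{N-1}c_N}\right)^{1/N}.
\end{equation}

The following facts about the plane may be found in \cite{Ah,AVV,LV}. The
$K$-quasiconformal mappings of $\C$ which fix $0$, and have modulus between
$1/2$ and $2$ somewhere on the unit circle, form a compact family. A
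$K$-quasiconformal self-map $\chi$ of the unit disc $\D$ with $\chi(0)=0$
satisfies
\begin{equation}\label{schwarz}
|\chi(z)|\leq4^{1-1/K}|z|^{1/K}.
\end{equation}
Let $f_\nu$ be the quasiconformal mapping of $\C$ with complex dilatation $\nu$
which fixes $0$ and $1$. If $\|\nu\|_\infty\leq k\leq1/2$ and
$1/T\leq|\zeta|\leq T$, then
\begin{equation}\label{var}
\bigl|\log|f_\nu(\zeta)/\zeta|-L_\nu(\zeta)\bigr|\leq C_1k^2,
\end{equation}
where $C_1$ depends only on $T$ and
$$L_\nu(\zeta)=-\frac1\pi\re\int_\C\frac{\nu(z)}{z^2}
\left(\frac\zeta{z-\zeta}-\frac1{z-1}\right)dA(z).$$
Indeed, $\log|f_{\lambda\nu/k}(\zeta)/\zeta|$ is harmonic in $\lambda\in\D$ and
uniformly bounded for $|\lambda|\leq3/4$, and its linear term is given by
the variational formula in \cite[Chapter V]{Ah}.

The modulus $\mu(r)$ of the Gr\"otzsch ring is decreasing, and with
$r'=\sqrt{1-r^2}$ it satisfies
$$\mu(r)\mu(r')=\frac{\pi^2}4,\quad\mu(r)<\log\frac4r,\quad
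r'=\prod_{n=1}^\infty\tanh^4\bigl((2n-1)\mu(r)\bigr),$$
the last being Jacobi's product. Taking $\mu(r)=\beta$ we obtain
\begin{equation}\label{Jmu}
\mu\bigl(J(K)^{-1/2}\bigr)=\frac{\pi^2}{4\beta},\quad\hbox{and so}\quad
\log(16J(K))>\frac{\pi^2}{2\beta}.
\end{equation}

Let $v\geq0$ be continuous on $\overline\D$, zero on $\partial\D$, and of class
$W^{1,2}(\D)$. Its circular symmetrization $v^\#$ has the same properties and no
larger Dirichlet integral, while $v^\#(\bar z)=v^\#(z)$ and
$v^\#(r)=\max_{|z|=r}v(z)$ \cite[Chapter 7]{Ba2}.

Finally, Weyl's theorem \cite{We} gives
\begin{equation}\label{weyl}
\sum_j\log^+|\lambda_j|\leq\sum_j\log^+s_j
\end{equation}
for any square matrix with eigenvalues $\lambda_j$ and singular values $s_j$.

\section{Two lemmas needed for Theorems \ref{thm1} and \ref{thm2}}

In this section $f$ is non-constant and quasiregular on a domain containing
$B_R$. Recall that a decreasing sequence of continua in
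$\overline{\R^N}=\R^N\cup\{\infty\}$ intersects in a continuum, and that if a
continuum $X$ contains $\infty$ then all components of $X\setminus\{\infty\}$
are unbounded \cite[Lemma 3.1]{BFLM}. The first lemma is a variant of
\cite[Lemma 3.2]{BFLM}.

\begin{lem}\label{pull}
Let $E\subseteq\overline{\R^N}$ be a continuum which contains $\infty$ and does
not meet $f(S(0,R))$. Then $P(E)=\{x\in B_R:f(x)\in E\}\cup\{\infty\}$ is a
continuum.
\end{lem}

\begin{proof}
The set $P(E)$ is compact and misses $S(0,R)$. If it is disconnected, there is
an open set $O\subseteq A(R,\infty)$ such that $H=O\cap P(E)$ is non-empty and
compact. Then $f(H)=f(O)\cap E$ is a non-empty open and closed subset of $E$
which omits $\infty$. This is impossible.
\end{proof}

The second lemma adapts the construction used in \cite{Dom,RS,BFLM,BDF}. We add
a fixed ball at each step, so that the sets are nested without any growth
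assumption.

\begin{lem}\label{inv}
Suppose that $I(f)$ has no unbounded component, and let
$\rho_0>\max\{R,M(R,f)\}$. Then there is a continuum
$V\subseteq\overline{\R^N}\setminus B(0,\rho_0)$, containing $\infty$ and at
least one other point, such that
\begin{equation}\label{Vinv}
f(B_R\setminus V)\cap V=\emptyset.
\end{equation}
\end{lem}

\begin{proof}
Let $E_0=\overline{\R^N}\setminus B(0,\rho_0)$. Given $E_n$, put
$$G_n=B(0,\rho_0)\cup f(B_R\setminus E_n),$$
and let $E_{n+1}$ be the component of $\overline{\R^N}\setminus G_n$ containing
$\infty$. Since $f$ is open and $f(S(0,R))\subseteq B(0,\rho_0)$, induction
shows that $G_n$ is bounded and open, and that the $E_n$ form a decreasing
sequence of continua, each a neighbourhood of $\infty$. By construction
$P(E_{n+1})\subseteq E_n$. Hence $V=\bigcap E_n$ satisfies (\ref{Vinv}), and we
need only show that $V\neq\{\infty\}$.

Suppose that $V=\{\infty\}$. Then $\dist(0,E_n)\to\infty$, and we choose $p$
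with $\dist(0,E_p)>\rho_0$. Let $n\geq p$ and
$y\in\partial E_{n+1}\subseteq\partial G_n$. Then $y=f(x)$ for some $x$ in the
closure of $B_R\setminus E_n$, and $x\in E_n$ because $y\notin G_n$. Thus
$$\partial E_{n+1}\subseteq f(\partial E_n)\quad\hbox{for}\quad n\geq p.$$
By Lemma \ref{pull} the sets $X_n=P^n(E_{p+n})$ form a decreasing sequence of
continua, and by the last inclusion each of them meets the compact set
$\partial E_p$. Therefore $X=\bigcap X_n$ is a continuum containing $\infty$ and
a finite point. Every finite $x\in X$ has $f^n(x)\in E_{p+n}$ for all $n$, and
so lies in $I(f)$. This gives an unbounded component of $I(f)$, contrary to
hypothesis.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

For (i) we compare two moduli, much as Vuorinen did for mappings with identity
boundary values (see \cite{VZ}). Choose $L$ with
$\gamma_NK^{1/N}<L<\log\ell(f)$, and suppose that $I(f)$ has no unbounded
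component. Apply Lemma \ref{inv} with $\rho_0$ large, and put
$$\rho=\dist(0,V),\quad r=\rho e^{-(N-1)L/N},\quad\sigma=\rho e^{L/N}.$$
Then $r>R$ and $M(r,f)\geq e^Lr=\sigma$. The connected set
$E=f(\{x:R<|x|\leq r\})$ is disjoint from $V$ by (\ref{Vinv}), and both sets
meet $S(0,t)$ for $\rho<t<\sigma$. So the family $\Gamma'$ of paths from $E$ to
$V$ in $A(\rho,\sigma)$ has modulus at least $c_NL/N$.

A path in $\Gamma'$ starts at a point $f(x)$ with $R<|x|\leq r$, and has a
maximal lifting in $A(R,\rho)$ starting at $x$ \cite[\S II.3]{Ri}. Since
$f(A(R,\rho))$ misses $V$, the lifting tends to the boundary of $A(R,\rho)$. It
cannot approach $S(0,R)$, because $M(R,f)<\rho$, and so it crosses $A(r,\rho)$.
Poletsky's inequality now gives
$$\frac{c_NL}N\leq K\omega_{N-1}\left(\log\frac\rho r\right)^{1-N}
=K\omega_{N-1}\left(\frac{(N-1)L}N\right)^{1-N}.$$
This says that $L\leq\gamma_NK^{1/N}$, a contradiction.

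For (ii) we modify the example in \cite[\S1]{BFLM}. Let
$L=K^{1/N}-K^{-1/N}$ and $f(0)=0$, and for $r>0$ and $|y|=1$ put
$$f(ry)=r\exp(L\arcsin y_1)\,(-y_1,-y_2,y_3,\ldots,y_N).$$
Then $f\circ f$ is the identity and $M(r,f)=e^{\pi L/2}r$. In the coordinates
$(\log r,y)$ the mapping is a shear of slope $L$ followed by an isometry. Its
singular values are $K^{1/N},1,\ldots,1,K^{-1/N}$ almost everywhere, and hence
$K_I(f)=K_O(f)=K$.

\section{Proof of Theorem \ref{thm3}}

The proof rests on the following lemma, which is in the spirit of Baernstein's
inequalities for conjugate functions \cite{Ba1}. It is proved in
\S\ref{pfrat}.

\begin{lem}\label{rat}
Let $\zeta_1,\ldots,\zeta_n$ be non-zero complex numbers, not necessarily
distinct, and let $m_1,\ldots,m_n$ be non-zero real numbers with sum $0$. Put
$t_j=|\zeta_j|\,m_j/|m_j|$ and
$$g(z)=\sum_{j=1}^n\frac{m_j\zeta_j}{z-\zeta_j},\quad
g^*(z)=\sum_{j=1}^n\frac{m_jt_j}{z-t_j}.$$
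If $r>0$ differs from all the $|\zeta_j|$, then
$$\int_0^{2\pi}|g(re^{i\theta})|\,d\theta\leq
\int_0^{2\pi}|g^*(re^{i\theta})|\,d\theta.$$
\end{lem}

The usual duality between complex dilatations and integrable quadratic
differentials turns this into an approximate form of Theorem \ref{thm3} for
small dilatation.

\begin{lem}\label{step}
For each $T>1$ there exists $C>0$ with the following property. If
$0<\delta\leq1$ and $f:\C\to\C$ is $e^\delta$-quasiconformal and fixes $0$ and
$1$, then some symmetric $e^{\delta+C\delta^2}$-quasiconformal mapping $f^*$
satisfies (\ref{dom}) for $1/T\leq r\leq T$.
\end{lem}

\begin{proof}
Write $f=f_\nu$, where $\|\nu\|_\infty\leq k=\tanh(\delta/2)$. Let $\mathcal S$
be the set of $\kappa\in L^\infty(\C)$ with $\|\kappa\|_\infty\leq k$ and
$\kappa(\bar z)=\overline{\kappa(z)}$. It is convex and weak$^*$ compact. We
claim that there exist $\kappa\in\mathcal S$ and $c\in\R$ with
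\begin{equation}\label{lin}
L_\kappa(-|\zeta|)+c\leq L_\nu(\zeta)\leq L_\kappa(|\zeta|)+c
\quad\hbox{for all}\quad\zeta\neq0.
\end{equation}
The case $\zeta=1$ confines $c$ to a bounded interval. By compactness it is
therefore enough to satisfy (\ref{lin}) at finitely many points
$\zeta_1,\ldots,\zeta_p$. Suppose that this cannot be done. Then the vectors
$$\Bigl(\bigl(L_\kappa(|\zeta_j|)-L_\nu(\zeta_j)\bigr)_j,\
\bigl(L_\nu(\zeta_j)-L_\kappa(-|\zeta_j|)\bigr)_j\Bigr),\quad
\kappa\in\mathcal S,$$
form a compact convex subset of $\R^{2p}$ which is disjoint from the closed
convex cone $[0,\infty)^{2p}+\R(1,\ldots,1,-1,\ldots,-1)$. Separating these two
sets we find $a_j,b_j\geq0$, with $\sum a_j=\sum b_j>0$, such that
\begin{equation}\label{sep}
\sum_j\bigl(a_jL_\kappa(|\zeta_j|)-b_jL_\kappa(-|\zeta_j|)\bigr)
<\sum_j(a_j-b_j)L_\nu(\zeta_j)\quad\hbox{for all}\quad\kappa\in\mathcal S.
\end{equation}
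Form $g$ and $g^*$ as in Lemma \ref{rat}, listing each $\zeta_j$ twice, with
weights $a_j$ and $-b_j$, and discarding zero weights. The left and right sides
of (\ref{sep}) are
$$-\frac1\pi\re\int_\C\frac{\kappa g^*}{z^2}\,dA\quad\hbox{and}\quad
-\frac1\pi\re\int_\C\frac{\nu g}{z^2}\,dA.$$
Since $g^*$ is real on $\R$, we may take $\kappa=-k|g^*/z^2|/(g^*/z^2)$. This
yields $\int|g^*/z^2|\,dA<\int|g/z^2|\,dA$, contrary to Lemma \ref{rat}. The
claim follows.

The mapping $F=e^cf_\kappa$ is symmetric and $e^\delta$-quasiconformal. With
$\varepsilon=2C_1k^2$, it follows from (\ref{var}) and (\ref{lin}) that
$$F(r)\geq e^{-\varepsilon}M(r,f)\quad\hbox{and}\quad
|F(-r)|\leq e^\varepsilon m(r,f)\quad\hbox{for}\quad1/T\leq r\leq T.$$
We obtain $f^*$ by following $F$ with
$re^{i\theta}\mapsto re^{\varepsilon\cos\theta+i\theta}$, which is symmetric and
$e^\varepsilon$-quasiconformal.
\end{proof}

To prove Theorem \ref{thm3} we may assume that $f(1)=1$. Fix $T>1$. For large
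$n$ write $f=f_n\circ\dots\circ f_1$, where each $f_j$ is
$K^{1/n}$-quasiconformal and fixes $0$ and $1$, and put
$F_j=f_j\circ\dots\circ f_1$. The $F_j$ are $K$-quasiconformal, so there is
$T'\geq T$, depending only on $T$ and $K$, with
$$1/T'\leq m(r,F_j)\leq M(r,F_j)\leq T'\quad\hbox{for}\quad1/T\leq r\leq T.$$
Let $f_j^*$ be given by Lemma \ref{step} with $T'$ in place of $T$, and put
$F_j^*=f_j^*\circ\dots\circ f_1^*$. If $1/T\leq r\leq T$ and
$F_j^*(r)\geq s=M(r,F_j)$, then
$$F_{j+1}^*(r)\geq f_{j+1}^*(s)\geq M(s,f_{j+1})\geq M(r,F_{j+1}).$$
The minimum modulus is handled in the same way. By induction $F_n^*$ satisfies
(\ref{dom}) for $1/T\leq r\leq T$, and its dilatation is at most
$K\exp(C(\log K)^2/n)$. Since $|F_n^*(-1)|\leq1\leq F_n^*(1)$, compactness
allows us to let $n\to\infty$ and then $T\to\infty$ along subsequences. The
limit is the required mapping $f^*$.

\section{An analogue of Teichm\"uller's displacement theorem}\label{teich}

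We first describe Teichm\"uller's extremal mapping \cite{Te} (see also
\cite{Re}) in a form suited to the slit plane. Let $J>1$. Map the upper
half-plane conformally onto a rectangle by $\Theta=\vartheta+i\tau$, so that
$0$, $\infty$, $-1$, $-1/J$ correspond to the vertices $0$, $\pi/2$,
$\pi/2+ib$, $ib$. The Teichm\"uller ring obtained by removing $[-1/J,0]$ and
$(-\infty,-1]$ from $\C$ has modulus $2\mu(J^{-1/2})=\pi^2/(2b)$. Hence $b$
decreases as $J$ increases, and by (\ref{Jmu}) we have $b=\beta$ exactly when
$J=J(K)$. The functions
\begin{align*}
\Phi&=\cos(\Theta-ib)=\cos\vartheta\cosh(b-\tau)+i\sin\vartheta\sinh(b-\tau),\\
\Psi&=i\sin(\Theta-ib)=\cos\vartheta\sinh(b-\tau)+i\sin\vartheta\cosh(b-\tau)
\end{align*}
map the upper half-plane conformally onto quarter ellipses $E$ and $E'$ in the
first quadrant, which have equal areas. The horizontal sides are $\Phi([-1,0])$
and $\Psi([-1/J,0])$, with $\Phi(-1)=\Psi(-1/J)=0$. The curved sides correspond
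to the positive axis, on which $\im\Psi$ is increasing and
\begin{equation}\label{affine}
\Psi=\mathcal A\circ\Phi,\quad\hbox{where}\quad
\mathcal A(p+iq)=p\tanh b+iq\coth b.
\end{equation}
Thus $h_J=\Psi^{-1}\circ\mathcal A\circ\Phi$ extends by reflection to a
symmetric mapping with dilatation $\coth^2b$, which is the identity on
$[0,\infty)$ and sends $-1$ to $-1/J$. Since $\mathcal A$ commutes with
reflection in both axes, $h_J$ is a local diffeomorphism at every point of the
negative axis except $-1$.

\begin{lem}\label{deg1}
Let $f:\C\to\C$ be $K$-quasiconformal with $f(0)=0$ and $m(1,f)\leq1$. If
$M(r,f)\geq Jr$ for all $r>0$, then $J\leq J(K)$.
\end{lem}

\begin{proof}
We may assume that $J>1$. Take $f^*$ from Theorem \ref{thm3} and put
$h=f^*/(J|f^*(-1)|)$. Then $h(-1)=-1/J$ and $h(x)\geq x$ for $x>0$. The mapping
$G=\Psi\circ h\circ\Phi^{-1}$ of $E$ onto $E'$ is $K$-quasiconformal. Its
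imaginary part $Q(p+iq)$ vanishes on the horizontal side of $E$, and by
(\ref{affine}) it is at least $q\coth b$ on the curved side. Integrating along
vertical segments, and writing $|E|$ for area, we get
$$|E|^2\coth^2b\leq\Bigl(\int_E\frac{\partial Q}{\partial q}\,dA\Bigr)^2
\leq|E|\int_E|\nabla Q|^2\,dA\leq K|E|\,|E'|=K|E|^2.$$
Hence $b\geq\beta$, and so $J\leq J(K)$.
\end{proof}

\section{Mappings of degree at least two}

Lemma \ref{deg1} will dispose of mappings which are injective near infinity.
For higher degree we use an invariant domain.

\begin{lem}\label{deg2}
Let $F(z)=\varphi(z)^d$, where $d\geq2$ is an integer and $\varphi:\C\to\C$ is
$K$-quasiconformal with $\varphi(0)=0$. Suppose that $F(U)\subseteq U$ for some
simply connected domain $U\neq\C$ containing $0$. If $J>0$ and $M(r,F)\geq Jr$
for all $r>0$, then $J<J(K)$.
\end{lem}

\begin{proof}
After conjugating by a dilation we may assume that the Riemann map
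$\psi:\D\to U$ has $\psi(0)=0$ and $\psi'(0)=4$. The growth theorem then gives
$$\frac{4|z|}{(1+|z|)^2}\leq|\psi(z)|\leq\frac{4|z|}{(1-|z|)^2}.$$
Factorize $\psi^{-1}\circ F\circ\psi=B\circ\chi$, where $\chi$ is a
$K$-quasiconformal mapping of $\D$ onto itself fixing $0$ and $B:\D\to\D$ is
analytic. Since $B$ has a zero of order $d$ at $0$, we have $|B(z)|\leq|z|^2$.
Let $0<t<1$ and $m=M(t,\chi)$. The closed disc about $0$ of radius
$r=4t/(1+t)^2$ lies in $\psi(\{|z|\leq t\})$, so that
$M(r,F)\leq4m^2/(1-m^2)^2$. Therefore
\begin{equation}\label{koebe}
\frac{Jt}{(1+t)^2}\leq\frac{m^2}{(1-m^2)^2}.
\end{equation}

If $K<2$ then (\ref{koebe}) contradicts (\ref{schwarz}) as $t\to0$. If
$2\leq K\leq3$, take $t=4\cdot8^{-K}\leq1/16$. Then $m\leq1/2$ by
(\ref{schwarz}), and (\ref{koebe}) gives $J<8^K/7$. The inequality
$8^K\leq7K^4$ holds for $K=2$ and $K=3$, and hence in between by logarithmic
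convexity. So $J<K^4<J(K)$.

Now let $K\geq3$. Define $\Theta$ by $\sinh^2(\Theta(z)/2)=4z/(1-z)^2$, so that
$\Theta$ maps the upper half of $\D$ conformally onto the half-strip
$\re\Theta>0$, $0<\im\Theta<\pi$. The radius $(0,1)$ corresponds to the lower
side and the semicircle to the upper side. For $x>0$ put $t=e^{-x}$ and
$\theta(x)=\Theta(m)$, where again $m=M(t,\chi)$. By (\ref{koebe}),
$$e^{\theta(x)}\geq\frac{16m}{(1-m)^2}\geq\frac{64m^2}{(1-m^2)^2}
\geq\frac{64Jt}{(1+t)^2},$$
and so
\begin{equation}\label{theta}
\theta(x)\geq\log(64J)-x-2e^{-x}.
\end{equation}
Set
$$\varepsilon=\frac1{\pi\sqrt K},\quad\Lambda=\frac\pi{2\varepsilon},\quad
w(x)=\sin(\varepsilon\min\{x,\Lambda\}),\quad v=w(-\log|\chi^{-1}|).$$
The Dirichlet integral of $v$ over $\D$ is at most
$2\pi K\int_0^\Lambda w'(x)^2\,dx=\Lambda/\pi$, and the same is true of its
circular symmetrization $v^\#$. We have $v\geq w(x)$ on
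$\chi(\{|z|\leq e^{-x}\})$, and this set meets every circle $S(0,s)$ with
$s\leq M(e^{-x},\chi)$. Hence $W=v^\#\circ\Theta^{-1}$ is at least $w(x)$ on the
interval $(0,\theta(x))$, while $W$ vanishes on the upper side of the
half-strip. Integrating across the half-strip, and counting both halves of
$\D$, we obtain
$$\frac\Lambda\pi\geq\frac2\pi\int_0^\infty W(s)^2\,ds
\geq\frac2\pi\int_0^\Lambda\theta(x)\,d\bigl(w(x)^2\bigr).$$
Here $d(w^2)=\varepsilon\sin(2\varepsilon x)\,dx$ is a probability measure with
mean $\Lambda/2$ and density at most $2\varepsilon^2x$. Thus (\ref{theta})
yields
\begin{equation}\label{64J}
\log(64J)\leq\Lambda+4\varepsilon^2=\frac{\pi^2\sqrt K}2+\frac4{\pi^2K}.
\end{equation}
With $a=K^{-1/2}\leq3^{-1/2}$ we have $\beta=\artanh a\leq a(1+a^2/2)$, and so
$$\sqrt K-\frac1\beta\leq\frac a{2+a^2}\leq\frac{\sqrt3}7.$$
Since $\pi^2\sqrt3/14+4/(3\pi^2)<1.36<\log4$, it follows from (\ref{64J}) that
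$\log(16J)<\pi^2/(2\beta)$. By (\ref{Jmu}) this gives $J<J(K)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}(i)}

If $f$ has an essential singularity at infinity then $\ell(f)=\infty$
\cite[Corollary 1.3]{Wa}, and Theorem \ref{thm2} applies. Otherwise
$f=H\circ\phi$ near infinity, where $\phi:\C\to\C$ is $K$-quasiconformal,
$\phi(0)=0$, and $H$ is analytic with a pole at infinity of some order
$d\geq1$. Multiplying $\phi$ by a constant, we may assume that
\begin{equation}\label{asy}
f(z)=(1+o(1))\,\phi(z)^d\quad\hbox{as}\quad z\to\infty.
\end{equation}

Choose $J$ with $J(K)<J<\ell(f)$, and suppose that $I(f)$ has no unbounded
component. Lemma \ref{inv} provides continua $V_k$ satisfying (\ref{Vinv}),
with $\rho_k=\dist(0,V_k)$ finite and tending to infinity. For large $k$ we have
$M(R,f)<\rho_k<M(\rho_k,f)$, so the circle $S(0,\rho_k)$ meets the domain
$f(A(R,\rho_k))$. It also meets $V_k$, and therefore meets the boundary of this
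domain. As $f$ is open, it follows that $|f(\rho_kz_k)|=\rho_k$ for some $z_k$
with $|z_k|=1$.

By (\ref{asy}) the mappings $\phi_k(z)=\rho_k^{-1/d}\phi(\rho_kz)$ satisfy
$|\phi_k(z_k)|\to1$. Passing to a subsequence, we may assume that they converge
to a $K$-quasiconformal mapping $\varphi:\C\to\C$ with $\varphi(0)=0$ and
$m(1,\varphi)\leq1$. Then
$$f_k(z)=f(\rho_kz)/\rho_k\to F(z)=\varphi(z)^d$$
locally uniformly on $\C\setminus\{0\}$, and $M(r,F)\geq Jr$ for all $r>0$. If
$d=1$ this contradicts Lemma \ref{deg1}.

Let $d\geq2$. We may also assume that $V_k/\rho_k$ converges, in the Hausdorff
metric of the sphere, to a continuum $V$. This contains $\infty$ and has
$\dist(0,V)=1$. The component $U$ of $\C\setminus V$ containing $0$ is simply
connected and is not $\C$. Let $\Delta\subseteq U\setminus\{0\}$ be a closed
disc with centre $z$. For large $k$ the set $f_k(\Delta)$ misses $V_k/\rho_k$,
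by (\ref{Vinv}). By the argument principle it also contains a fixed
neighbourhood of $F(z)$. Hence $F(z)\notin V$. Since $F(0)=0$ and $F(U)$ is
connected, we have $F(U)\subseteq U$. This contradicts Lemma \ref{deg2} and
completes the proof.

\section{A quasiconformal mapping $f$ for which $I(f)$ is empty}

To prove Theorem \ref{thm1}(ii) we work on the cylinder $Z=\C/2\pi i\Z$, with
points $z=x+iy$, $|y|\leq\pi$. Let $Y_0$ and $Y_\pi$ be the lines $y=0$ and
$y=\pi$. The idea is to insert a repelling fixed point on $Y_\pi$ and, much
further to the right, an attracting one on $Y_0$. Orbits arriving from the left
are kept away from $Y_\pi$ by the first, and are then steered into the basin of
the second.

\begin{lem}\label{trap}
Let $0<L<\log J(K)$. Then there exist $c>0$ and a $K$-quasiconformal mapping
$T$ of $Z$ onto itself with the following properties.\\
(a) We have $T(z)=z+L$ for $|x|\geq c$.\\
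(b) Every circle $x=\hbox{constant}$ contains a point with $T(z)=z+L$.\\
(c) Every orbit which starts in $x\leq-c$ remains in $x<c$.
\end{lem}

\begin{proof}
Choose $K'\in(1,K)$ with $J=J(K')>e^L$. The function
$$\psi(s)=i\pi+2\log\frac{1+s}{1-s}$$
maps $\D$ conformally onto $Z\setminus Y_0$. Conjugating the mapping $h_J$ of
\S\ref{teich} by $e^\psi$, we obtain a $K'$-quasiconformal mapping $g$ of $\D$
which is the identity on $\partial\D$, preserves $(-1,1)$, and satisfies
$\psi(g(0))=i\pi-\log J$. For $0<\rho<1$ define
$$T_0(\psi(\rho s))=\psi(\rho g(s))+L\quad\hbox{for}\quad s\in\D,$$
and put $T_0(z)=z+L$ elsewhere. Then $T_0$ is $K'$-quasiconformal and preserves
$Y_\pi$. We take $\rho$ so close to $1$ that $T_0$ moves $i\pi$ to the left. It
follows that $T_0$ has a rightmost fixed point $p_1$ and a leftmost fixed point
$p_2$ on $Y_\pi$. Both lie in $\psi(\rho\D)\setminus\{i\pi\}$, so $T_0$ is a
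diffeomorphism near each of them.

Choose $\delta>0$ with $K'\leq(1-\delta)K$. For $j=1,2$ let
$$\tau_j(z)=p_j+(z-p_j)|z-p_j|^{(-1)^j\delta}\quad\hbox{for}\quad|z-p_j|<1,$$
and $\tau_j(z)=z$ otherwise. The mappings $T_0\circ\tau_j$ are
$K$-quasiconformal and equal $z+L$ outside a compact subset of
$Z\setminus Y_0$. The mapping $T_1=T_0\circ\tau_1$ satisfies
$|T_1(z)-p_1|\geq2|z-p_1|$ near $p_1$, and moves to the right every point of
$Y_\pi$ beyond $p_1$. The backward orbits of these points therefore tend to
$p_1$. Similarly $p_2$ is attracting for $T_0\circ\tau_2$, and attracts all
points of $Y_\pi$ to its left. Let $T_2$ be the conjugate of $T_0\circ\tau_2$ by
$z\mapsto z+i\pi$, which interchanges $Y_0$ and $Y_\pi$.

After conjugating by real translations we may assume that $T_1(z)=z+L$ for
$x\geq0$ and $T_2(z)=z+L$ for $x\leq L$. Basins of attraction are open, and
convergence in them is locally uniform. So there exists $\eta>0$ such that the
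backward $T_1$-orbit of the first, and the forward $T_2$-orbit of the second,
of the sets
$$Q_1=\{0\leq x\leq L,\ |y|\geq\pi-\eta\},\quad
Q_2=\{0\leq x\leq L,\ |y|\leq\eta\}$$
are bounded. These orbits lie in $x\leq L$ and $x\geq0$ respectively.

For an integer $n>3$ put $\chi(x)=\min\{1,\,x/L-1,\,n-x/L\}$ and
$$T(z)=\begin{cases}
T_1(z),&x\leq L,\\
z+L-i\varepsilon\chi(x)\sin y,&L\leq x\leq nL,\\
T_2(z-nL)+nL,&x\geq nL.
\end{cases}$$
Fix $\varepsilon\in(0,1)$ so small that $T$ is $K$-quasiconformal for every $n$.
Then take $n$ so large that $n-3$ iterations of $y\mapsto y-\varepsilon\sin y$
carry $[\eta-\pi,\pi-\eta]$ into $[-\eta,\eta]$. Property (b) holds on $Y_0$ for
$x\leq nL$ and on $Y_\pi$ for $x\geq nL$. Choose $c>(n+1)L$ so that (a) holds
and so that, under $T$, the backward orbit of $Q_1$ and the forward orbit of
$Q_2+nL$ lie in $|x|<c$.

Suppose that an orbit starts in $x\leq-c$ and reaches $x\geq0$. It first does so
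at a point with $0\leq x<L$, and by the choice of $c$ this point is not in
$Q_1$. After $n$ further steps the orbit is in $Q_2+nL$, and from then on it
stays in $|x|<c$. This proves (c).
\end{proof}

Now let $0<L_1<L_2<\dots$ tend to $\log J(K)$, and let $T_k$ and $c_k$ be given
by Lemma \ref{trap} for $L=L_k$. Choose $x_k$ increasing rapidly to infinity,
and define
$$F(z)=T_k(z-x_k)+x_k\quad\hbox{on}\quad
\Sigma_k=\{-c_k-L_k\leq x-x_k\leq c_k\}.$$
To the left of $\Sigma_1$ put $F(z)=z+L_1$. Between $\Sigma_k$ and
$\Sigma_{k+1}$ put $F(z)=z+u(x)$, where $u$ increases linearly from $L_k$ to
$L_{k+1}$. If the gaps are long enough then $F$ is a $K$-quasiconformal mapping
of $Z$ onto itself.

Each point of $Z$ lies to the left of some $\Sigma_k$. If its orbit ever leaves
the region to the left of $\Sigma_k$, it does so at a point with
$-c_k-L_k\leq x-x_k<-c_k$. By (a) and (c) it then remains in $\Sigma_k$. Hence
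the $K$-quasiconformal mapping defined by $f(0)=0$ and $f(e^z)=e^{F(z)}$ has
only bounded orbits. Property (b) gives $\ell(f)\geq J(K)$, and equality holds
by part (i). This completes the proof of Theorem \ref{thm1}.

\section{Proof of Lemma \ref{rat}}\label{pfrat}

By scaling we may assume that $r=1$. Write $\zeta_j=u_jt_j$, where $|u_j|=1$,
and note that $m_jt_j>0$. Since $\sum m_j=0$, we have for $|z|=1$
\begin{equation}\label{conj}
g(z)=\sum_{j=1}^n\frac{m_jt_ju_j}{z-u_jt_j},\quad
-\overline{g(z)}=\sum_{j=1}^n\frac{(m_j/t_j)u_j}{z-u_j/t_j}.
\end{equation}
Introduce the matrices
$$U=\diag(u_1,\ldots,u_n,u_1,\ldots,u_n),\quad
D=\diag(t_1,\ldots,t_n,1/t_1,\ldots,1/t_n)$$
and the real column vectors
\begin{align*}
a&=\bigl(\sqrt{m_1t_1},\ldots,\sqrt{m_nt_n},0,\ldots,0\bigr)^T,\\
b&=\bigl(0,\ldots,0,\sqrt{m_1/t_1},\ldots,\sqrt{m_n/t_n}\bigr)^T.
\end{align*}
For $s>0$ the matrix $H=D+s(ab^T+ba^T)$ is real and symmetric, and does not
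depend on the $u_j$. Let $|z|=1$ and $Q=(zI-UD)^{-1}U$. This matrix is diagonal,
and (\ref{conj}) shows that
$$a^TQa=g(z),\quad b^TQb=-\overline{g(z)},\quad a^TQb=b^TQa=0.$$
The identity $\det(I-XY)=\det(I-YX)$ now gives
\begin{align*}
\frac{\det(zI-UH)}{\det(zI-UD)}&=\det\bigl(I-sQ(ab^T+ba^T)\bigr)\\
&=\det\begin{pmatrix}1&s\overline{g(z)}\\-sg(z)&1\end{pmatrix}
=1+s^2|g(z)|^2.
\end{align*}
Let $\lambda_j(UH)$ be the eigenvalues of $UH$. By Jensen's formula,
\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log\bigl(1+s^2|g(e^{i\theta})|^2\bigr)\,d\theta
=\sum_{j=1}^{2n}\log^+|\lambda_j(UH)|-\sum_{j=1}^{2n}\log^+|D_{jj}|.
\end{equation}
Because $U$ is unitary and $H$ is real and symmetric, the singular values of
$UH$ are the moduli of the eigenvalues of $H$. By (\ref{weyl}) the right side of
(\ref{jensen}) is therefore largest when $U=I$, and in that case $g$ becomes
$g^*$. Thus
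$$\int_0^{2\pi}\log\bigl(1+s^2|g(e^{i\theta})|^2\bigr)\,d\theta\leq
\int_0^{2\pi}\log\bigl(1+s^2|g^*(e^{i\theta})|^2\bigr)\,d\theta$$
for all $s>0$. We integrate this against $ds/s^2$ and use the formula
$$\int_0^\infty\log(1+s^2x^2)\,\frac{ds}{s^2}=\pi x,\quad x\geq0,$$
to obtain the lemma.

\end{document}
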